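\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\conv}{conv}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\partial}

\begin{document}
\title{Embeddedness of $C^1$ causal maximal surfaces in $(1+2)$-Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every complete $C^1$ causal immersion of a connected surface into $\RR^{1+2}$ which is stationary for the area is an embedding of the plane. The surface may have null points, and energy may concentrate on them. For smooth, proper, timelike immersions this is a theorem of Paxton. We also find a necessary and sufficient condition on the initial data, independent of gauge, for a timelike maximal surface to have a stationary $C^1$ continuation beyond singular time, and we show that this continuation is unique. Finally, we extend Paxton's theorem to locally uniformly timelike Lipschitz evolutions. Examples show that embeddedness fails if the equation is not imposed across the null set, or if null points and Lipschitz regularity are allowed together.
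\end{abstract}
\tableofcontents

\section{Introduction \& statement of main results}

A properly immersed minimal surface in $\RR^3$ may cross itself, as Enneper's surface does. Timelike maximal surfaces in Minkowski space $\RR^{1+2}$ behave differently. Nguyen \& Tian \cite{NT} showed that no smooth proper timelike maximal immersion is a cylinder (see also Hoppe \cite{Ho}). Paxton \cite[Theorem 1.1]{P} then proved that every smooth proper timelike maximal immersion of $\RR^2$ is an embedding, and that compact subsets of its image are graphs over timelike planes.

Both theorems exclude null points, which appear as soon as a Cauchy evolution becomes singular. Paxton showed that the surface cannot be $C^2$ at such a point, but he also found evolutions which continue as $C^1$ surfaces for all time. He left open the problem of deciding, independently of gauge, when a $C^1$ causal continuation exists. In this article we treat such surfaces directly.

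Let $\phi\colon M\to\RR^{1+2}$ be a $C^1$ immersion of a surface without boundary. Write $g$ for the induced metric, $dA$ for its area element, and $t=\phi^0$. We call $\phi$ \emph{causal} if $\det g\le0$, and we call $Z=\{\det g=0\}$ its null set. At a point of $Z$ there is exactly one null tangent vector $L$ with $dt(L)=1$. A causal immersion is \emph{stationary} if:
\begin{itemize}
\item[(S1)] $|\det g|^{-1/2}$ is locally integrable in every chart (so $Z$ has measure zero);
\item[(S2)] there is a Radon measure $\mu\ge0$, concentrated on $Z$, such that
\[
\int_{M\setminus Z} g^{ij}\,\dd_i\zeta\,\dd_j\phi\;dA=\int_Z (L\zeta)(L\phi)\,d\mu\qquad\text{for all }\zeta\in C^1_c(M).
\]
\end{itemize}
Condition (S1) says that the energy is locally finite. Equivalently, the coefficients of the maximal surface equation are locally integrable. Condition (S2) with $\mu=0$ is the weak form of that equation. The measure $\mu$ allows energy to concentrate on $Z$, as it does in one of Paxton's examples. The definition is modelled on the stationary Lorentzian varifolds of Bellettini, Novaga \& Orlandi \cite{BNO}.

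We call $\phi$ \emph{complete} if the metric induced by the Euclidean metric of $\RR^3$ is complete. Every proper immersion is complete. The cross sections $\{t=\mathrm{const}\}$ are planar curves. Having oriented them, we write $\tau$ for their unit tangent and $v\in[-1,1]$ for their normal velocity, so that $Z=\{|v|=1\}$. Our main result is:

\begin{thm}\label{main}
Let $\phi\colon M\to\RR^{1+2}$ be a complete, stationary, $C^1$ causal immersion of a connected surface. Then $M$ is diffeomorphic to $\RR^2$, $\phi$ is an embedding, and $\tau(M)$ lies in a closed semi-circle. Moreover, every compact subset of $\phi(M)$ is a $C^1$ graph over some timelike plane if and only if $v$ omits at least one of the values $\pm1$.
\end{thm}

\begin{rem}
Here a compact set is a $C^1$ graph over a plane if a linear projection onto the plane is a $C^1$ diffeomorphism on a neighbourhood of the set in $\phi(M)$. For smooth proper timelike $\phi$ we have $|v|<1$, and we recover the embeddedness theorem of \cite{P} and the non-existence of cylinders from \cite{NT}.
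\end{rem}

\begin{rem}
As in \cite{P}, the conclusion is read off from an isothermal parameterisation. For timelike surfaces one is constructed by Bellettini, Hoppe, Novaga \& Orlandi \cite{BHNO} and in \cite{P}. The construction is the passage from Eulerian to Lagrangian coordinates in gas dynamics (Wagner \cite{W}). At null points it breaks down: the energy density is only a measure, characteristics can merge, and the change of variables need not be invertible. The main new step is Proposition \ref{transport}, which recovers the wave equation with no assumption on the structure of $Z$ or $\mu$.
\end{rem}

Consider next the Cauchy problem, and identify $\RR^2$ with $\mathbb C$. The data are a proper $C^1$ immersion $\gamma_0\colon\RR\to\RR^2$ and a continuous normal velocity $\gamma_1$ with $|\gamma_1|<1$. We choose the parameter so that $|\gamma_0'|^2+|\gamma_1|^2=1$. Then
\[
\gamma_1\pm\gamma_0'=e^{i\alpha_\pm},\qquad 0<\alpha_+-\alpha_-<2\pi,
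\]
for continuous functions $\alpha_\pm$. Put
\[
\beta(\sigma,t)=\alpha_+(\sigma+t)-\alpha_-(\sigma-t).
\]
The evolution by isothermal gauge is $\Phi(\sigma,t)=(t,\Gamma(\sigma,t))$, where $\Gamma$ solves the wave equation with data $(\gamma_0,\gamma_1)$.

Let $I\ni0$ be an open interval. A \emph{stationary evolution over $I$} is a proper, stationary, $C^1$ causal immersion $\phi\colon M\to I\times\RR^2$ of a connected surface whose cross section at $t=0$ is a reparameterisation of $\gamma_0$, with normal velocity $\gamma_1$. No gauge enters this definition. We prove:

\begin{thm}\label{cauchy}
The following are equivalent.
\begin{itemize}
\item[(i)] The data have a stationary evolution over $I$.
\item[(ii)] $0\le\beta\le2\pi$ on $\RR\times I$.
\item[(iii)] On $\RR\times I$ we have $\Phi=\iota\circ G$, where $G$ is a continuous map into a surface and $\iota$ is a $C^1$ immersion of that surface.
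\end{itemize}
When they hold, the stationary evolution is unique up to reparameterisation, and its image is $\Phi(\RR\times I)$.
\end{thm}

\begin{rem}
This answers Paxton's question for continuations which solve the equation weakly. For instance, if $\beta\in\{0,2\pi\}$ and $\beta_t\neq0$ at some point, as at a generic first singularity, there is no such continuation past that time. A curve released from rest has a stationary evolution over $\RR$ exactly when its unit tangent lies in a closed semi-circle.
\end{rem}

\begin{rem}
Discontinuity of the unit tangent in isothermal gauge was proved in \cite{NT} and by Jerrard, Novaga \& Orlandi \cite{JNO} for closed curves, and in \cite[Theorem 1.7]{P} for open curves. Paxton did not exclude that the cross sections might retrace themselves inside a $C^1$ surface. The implication (iii)$\Rightarrow$(ii) excludes this.
\end{rem}

If null points are forbidden, the regularity can be lowered further, so as to allow kinks.

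\begin{thm}\label{lipschitz}
Let $\phi\colon\RR^2\to\RR^{1+2}$, $\phi(s,t)=(t,\gamma(s,t))$, be proper, locally Lipschitz and locally injective. Suppose that on each compact set $\det g$ is essentially bounded above by a negative constant, and that (S2) holds with $\mu=0$. Then $\phi$ is an embedding, and every compact subset of its image is a Lipschitz graph over a timelike plane.
\end{thm}

For Lipschitz solutions the reduction to the wave equation is known (see \cite{W}, and \cite{PY} for graphs). What has to be added is a replacement for the connectedness of the sets of null directions, on which the argument of \cite{P} depends.

The natural strengthenings of these theorems are false. Theorem \ref{main} fails if we ask only that the mean curvature vanish at timelike points (Examples \ref{exwave} and \ref{exsource}), or if $Z$ may have positive measure (Example \ref{exfat}). Theorems \ref{main} and \ref{lipschitz} also cannot be merged: there is a proper, self-intersecting, locally bi-Lipschitz weak solution of locally finite energy (Example \ref{exlip}).

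\medskip
\noindent{\bf Structure of the paper.} Section \ref{secprelim} constructs the isothermal parameterisation. Section \ref{secemb} contains the proofs of Theorems \ref{main} and \ref{lipschitz}, and Section \ref{seccauchy} that of Theorem \ref{cauchy}. The examples are in Section \ref{secex}.

\section{Preliminaries}\label{secprelim}

\subsection{The weak maximal surface equations}

Let $I$ be an open interval. We call $\phi\colon M\to I\times\RR^2$ \emph{complete over $I$} if every path in $M$ of finite Euclidean length, along which $t$ stays in a compact subset of $I$, has a limit. This holds if $\phi$ is proper, and for $I=\RR$ it is ordinary completeness.

\begin{lem}\label{coords}
Let $\phi$ be a $C^1$ causal immersion of a connected surface, complete over $I$. There is a $C^1$ diffeomorphism $M\cong C\times I$, with $C=\RR$ or $S^1$, under which $\phi(s,t)=(t,\gamma(s,t))$ and $|\gamma_t|\le4$. If $C=\RR$, each curve $\gamma(\cdot,t)$ has infinite length at both ends.
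\end{lem}

\begin{proof}
Every causal plane contains a vector with time component $1$ and Euclidean length at most $\sqrt2$. A partition of unity therefore gives a smooth vector field $T$ on $M$ with $dt(T)>\frac12$ and $|d\phi(T)|<2$. Suppose $t$ stayed in a compact subset of $I$ along one half of a maximal orbit. That half would have a bounded parameter interval and finite length, so it would converge and could be prolonged. Hence every orbit crosses every level of $t$ in $I$ exactly once, transversally.

Let $C$ be one level set, and send $(s,t)$ to the point at time $t$ on the orbit through $s\in C$. This is a $C^1$ diffeomorphism by the implicit function theorem, so $C$ is connected. The last assertion follows from completeness.
\end{proof}

In any chart in which $\phi=(t,\gamma(s,t))$, put
\[
\tau=\frac{\gamma_s}{|\gamma_s|},\qquad \nu=i\tau,\qquad \gamma_t=v\nu-w\gamma_s,\qquad c=\sqrt{1-v^2},\qquad k=\frac c{|\gamma_s|}.
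\]
These functions are continuous, and $Z=\{k=0\}$. The vector fields $L_\pm=\dd_t+(w\pm k)\dd_s$ are null, since
\[
L_\pm\phi=(1,a_\pm),\qquad a_\pm=v\nu\pm c\tau,\qquad |a_\pm|=1.
\]
On $Z$ both equal $L$. Off $Z$ we have $g(L_+,L_-)=-2c^2$ and $dA=c|\gamma_s|\,ds\,dt$, so
\[
g^{-1}dA=-\tfrac12(L_+\otimes L_-+L_-\otimes L_+)\,k^{-1}ds\,dt .
\]
Assume (S1), and define the \emph{energy measure} $\rho=k^{-1}ds\,dt+\mu$. It does not depend on the chart. Since $Z$ has measure zero,
\begin{equation}\label{krho}
k\rho=ds\,dt,\qquad \rho\ge|\gamma_s|\,ds\,dt .
\end{equation}
Condition (S2) reads $\int\big((L_-\zeta)L_+\phi+(L_+\zeta)L_-\phi\big)d\rho=0$. On the other hand, by \eqref{krho},
\[
\int\big((L_-\zeta)L_+\phi-(L_+\zeta)L_-\phi\big)d\rho=2\int(\zeta_t\phi_s-\zeta_s\phi_t)\,ds\,dt=0 .
\]
So (S2) is equivalent to the conservation laws
\begin{equation}\label{cons}
\dd_t\big((1,a_\pm)\rho\big)+\dd_s\big((w\mp k)(1,a_\pm)\rho\big)=0 .
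\end{equation}
In particular $\dd_t\rho+\dd_s(w\rho)=0$.

\subsection{The isothermal parameterisation}

In this subsection $\phi(s,t)=(t,\gamma(s,t))$ is a stationary $C^1$ causal immersion of $\RR\times I$ whose cross sections have infinite length at both ends. By \eqref{cons} there is a function $m\in BV_{\rm loc}$ with
\[
m_s=\rho,\qquad m_t=-w\rho .
\]
By the chain rule, these relations hold in every $C^1$ chart $(x,t)$ with $x_s>0$, with the $w$ belonging to that chart.

A superscript $\eps$ denotes convolution with a standard even mollifier. By \eqref{krho}, $\rho^\eps>0$. For a continuous function $b$ we write
\[
[b]=(b\rho)^\eps/\rho^\eps .
\]
At each point this is the mean of $b$ for a probability measure on the $\eps$-disc about that point. Thus $[b]\to b$ locally uniformly. We write $\Var$ and $\Cov$ for variance and covariance with respect to the same probability measure. Note that $[k]=1/\rho^\eps$.

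\begin{lem}\label{lagr}
There is a proper surjective $C^1$ map $F(\sigma,t)=(S(\sigma,t),t)$ from $\RR\times I$ to itself with
\[
S_\sigma=k\circ F,\qquad S_t=w\circ F,\qquad F(m(s,t),t)=(s,t)\ \text{a.e.}
\]
If $m$ is mollified in any rectangular $C^1$ chart $(x,t)$ with $x_s>0$, then the inverse of $(x,t)\mapsto(m^\eps,t)$ converges to $F$, locally uniformly on the preimage of the chart under $F$.
\end{lem}

\begin{proof}
First mollify in the coordinates $(s,t)$. On a compact set $|m^\eps_t|\le Cm^\eps_s$. Hence $m^\eps(s,t)$ lies between the means of $m^\eps$ over two small triangles of fixed size with apex $(s,t)$, one on the left and one on the right. So the $m^\eps$ are locally uniformly bounded. By \eqref{krho} and Dini's theorem, $m^\eps(s,t)\to\pm\infty$ as $s\to\pm\infty$, uniformly for small $\eps$ and for $t$ in compact sets.

The inverses $S^\eps(\cdot,t)$ of $m^\eps(\cdot,t)$ are therefore defined on $\RR$ and locally uniformly bounded. They satisfy $S^\eps_\sigma=[k]$ and $S^\eps_t=[w]$, evaluated at $(S^\eps,t)$. By Arzel\`a--Ascoli a subsequence converges in $C^1_{\rm loc}$ to a function $S$ with the stated derivatives. Passing to the limit in $S^\eps(m^\eps(s,t),t)=s$ gives the a.e.\ identity. It also gives surjectivity, because $m^\eps(s,t)$ is bounded. Each $S(\cdot,t)$ is nondecreasing and onto, so $F$ is proper by Dini's theorem.

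Now take another chart, in which $F(\sigma_0,t_0)=(x_0,t_0)$, and fix a small $\delta>0$. By continuity there is $\delta'>0$ such that every $(x,t)$ near $(x_0+\delta,t_0)$ lies to the right of $F(\sigma_0+\delta',t)$. Then $m>\sigma_0+\delta'$ a.e.\ near $(x_0+\delta,t_0)$, and the same holds for $m^\eps$ when $\eps$ is small. There is a corresponding bound at $x_0-\delta$. So for small $\eps$ the inverse map is defined on a fixed neighbourhood of $(\sigma_0,t_0)$ and sends it into $\{|x-x_0|<\delta\}$.
\end{proof}

The map $\Gamma=\gamma\circ F$ is $C^1$, and
\begin{equation}\label{Gamma}
\Gamma_t\pm\Gamma_\sigma=a_\pm\circ F .
\end{equation}
The next result says that $\Gamma$ solves the wave equation.

\begin{prop}\label{transport}
$a_+\circ F$ depends only on $\sigma+t$, and $a_-\circ F$ depends only on $\sigma-t$.
\end{prop}

\begin{proof}
By symmetry it suffices to treat $a_+$. Put $\tilde F(u,t)=F(u-t,t)$, so that $\dd_u\tilde F=k\dd_s$ and $\dd_t\tilde F=L_-$. Fix $(u_0,t_0)$ and let $p=\tilde F(u_0,t_0)$. We show that $a_+\circ\tilde F$ is independent of $t$ near $(u_0,t_0)$.

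\emph{Step 1: timelike points.} If $p\notin Z$, then $\rho$ has the continuous density $1/k$ near $p$. By \eqref{cons} there is a $C^1$ map $P$ near $p$ with $P_s=a_+/k$ and $L_-P=0$. So $P\circ\tilde F$ is independent of $t$, and hence so is its $u$-derivative $a_+\circ\tilde F$.

\emph{Step 2: mollification at a null point.} Let $p\in Z$. Rotate so that $\tau(p)=(1,0)$, and use $x=\gamma^1$ and $t$ as a chart near $p$. From now on $w$, $k$ and all mollifications refer to this chart. The first components of $a_+$ and $a_-$ are
\[
r=w+k,\qquad l=w-k .
\]
Both vanish at $p$. Shrinking the chart, we may assume that $|r|\le\frac12$ and that the second component of $a_+$ is, up to a fixed sign, $h(r)=\sqrt{1-r^2}$. By \eqref{cons} there are functions $U=m+t$, $A$ and $B$ with
\[
(U,A,B)_x=(1,r,h(r))\,\rho,\qquad (U,A,B)_t=-l\,(1,r,h(r))\,\rho .
\]

The function $x\circ\tilde F(\cdot,t_0)$ has derivative $k$, and it takes values on both sides of $x(p)$. We may therefore choose a rectangle $R=[u_1,u_2]\times[t_1,t_2]$, with $(u_0,t_0)$ in its interior, such that $\tilde F(R)$ lies in the chart and $k\circ\tilde F>0$ on the sides $u=u_1$ and $u=u_2$. Put $\tilde r=r\circ\tilde F$.

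Let $X^\eps(u,t)$ and $Y^\eps(u,t)$ be $A^\eps$ and $B^\eps$, expressed in the coordinates $u=U^\eps$ and $t$. By Lemma \ref{lagr} they are defined on $R$ for small $\eps$. Below, $o(1)$ is uniform on $R$. A line of constant $u$ has speed $dx/dt=[l]$, so
\begin{align*}
X^\eps_u&=[r]=\tilde r+o(1), & X^\eps_t&=-\rho^\eps\Cov(r,l),\\
Y^\eps_u&=[h(r)]=h(\tilde r)+o(1), & Y^\eps_t&=-\rho^\eps\Cov(h(r),l).
\end{align*}
Now $\Cov(r,l)=\Var w-\Var k$, and \eqref{krho} gives
\[
\rho^\eps\Var k=k^\eps-[k]=o(1).
\]
Setting $W^\eps=\rho^\eps\Var w\ge0$, we obtain
\begin{equation}\label{sign}
X^\eps_t=-W^\eps+o(1),\qquad \rho^\eps\Var r\le 2W^\eps+o(1).
\end{equation}
Expanding $h$ to second order about $[r]$ gives
\[
\big|\Cov(h(r),l)-h'([r])\Cov(r,l)\big|\le C\,(\Var r)\,\osc l,
\]
where the oscillation is taken over the $\eps$-disc and so tends to zero. Therefore
\begin{equation}\label{sign2}
Y^\eps_t=-h'(\tilde r)\,W^\eps+o(1)\,(1+W^\eps).
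\end{equation}

\emph{Step 3: the limit.} On the sides $u=u_1$ and $u=u_2$, the density $\rho^\eps=1/[k]$ is bounded, so $X^\eps_t,Y^\eps_t\to0$ there. After subtracting constants, $X^\eps$ and $Y^\eps$ thus converge uniformly on $R$ to
\[
X(u,t)=\int_{u_1}^u\tilde r(u',t)\,du',\qquad Y(u,t)=\int_{u_1}^uh(\tilde r(u',t))\,du',
\]
and $X(u_2,t)$ and $Y(u_2,t)$ do not depend on $t$. For $t'<t''$, \eqref{sign} gives
\[
\int_{t'}^{t''}W^\eps(u,t)\,dt\to X(u,t')-X(u,t'').
\]
In particular these integrals are bounded. Since $W^\eps\ge0$, integrating \eqref{sign2} yields
\begin{equation}\label{mvt}
\begin{gathered}
Y(u,t')-Y(u,t'')=h'(\tilde r(u,t^\circ))\,\big(X(u,t')-X(u,t'')\big)\\
\text{for some }t^\circ\in[t',t''].
\end{gathered}
\end{equation}

\emph{Step 4: strict concavity.} Fix $t'<t''$ in $[t_1,t_2]$, and let
\[
\bar X=\tfrac12\big(X(\cdot,t')+X(\cdot,t'')\big).
\]
For each $u$ choose $t(u)\in[t',t'']$ with $X(u,t(u))=\bar X(u)$, and put $\bar Y(u)=Y(u,t(u))$. By \eqref{mvt}, $\bar Y(u)$ does not depend on the choice.

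Let $u_j\to u$ with $u_j\ne u$, and pass to a subsequence along which $t(u_j)\to t_*$. Then $X(u,t_*)=\bar X(u)$, and hence $Y(u,t_*)=\bar Y(u)$. With $r_*=\tilde r(u,t_*)$, \eqref{mvt} gives
\begin{align*}
\bar Y(u_j)-\bar Y(u)&=\big(Y(u_j,t(u_j))-Y(u_j,t_*)\big)+\big(Y(u_j,t_*)-Y(u,t_*)\big)\\
&=\big(h'(r_*)+o(1)\big)\big(\bar X(u_j)-X(u_j,t_*)\big)+\big(h(r_*)+o(1)\big)(u_j-u)\\
&=\big(h'(r_*)(\bar X'(u)-r_*)+h(r_*)+o(1)\big)(u_j-u).
\end{align*}
So the Dini derivatives of $\bar Y$ are uniformly bounded, and by concavity of $h$ they are at least $h(\bar X')$. Thus $\bar Y$ is Lipschitz, and
\begin{align*}
\int_{u_1}^{u_2}h\Big(\frac{\tilde r(u,t')+\tilde r(u,t'')}2\Big)du&\le\bar Y(u_2)-\bar Y(u_1)\\
&=\int_{u_1}^{u_2}\frac{h(\tilde r(u,t'))+h(\tilde r(u,t''))}2\,du .
\end{align*}
The equality holds because $Y(u_1,\cdot)=0$ and $Y(u_2,\cdot)$ is constant. Since $h$ is strictly concave, $\tilde r(\cdot,t')=\tilde r(\cdot,t'')$. As $r$ determines $a_+$ in the chart, the proof is complete.
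\end{proof}

Write $\tau=e^{i\vartheta}$ with $\vartheta$ continuous on $\RR\times I$, and let $\psi=\arcsin v$. Then $\vartheta+\psi$ and $\vartheta-\psi-\pi$ are continuous arguments of $a_+$ and $a_-$. By Proposition \ref{transport}, their compositions with $F$ are continuous functions $\alpha_+(\xi)$ and $\alpha_-(\eta)$ of $\xi=\sigma+t$ and $\eta=\sigma-t$. Thus
\begin{equation}\label{angles}
\vartheta\circ F=\tfrac12\big(\alpha_+(\xi)+\alpha_-(\eta)+\pi\big),\qquad
\psi\circ F=\tfrac12\big(\alpha_+(\xi)-\alpha_-(\eta)-\pi\big).
\end{equation}

\section{Embeddedness of weak maximal surfaces}\label{secemb}

Throughout this section, $D_N=\{(\sigma,t)\colon|\xi|\le N,\ |\eta|\le N\}$.

\subsection{Proof of Theorem \ref{main}}

Use the coordinates of Lemma \ref{coords} with $I=\RR$. If $C=S^1$, pass to the universal cover. The lifted immersion is stationary and has cross sections of infinite length. We will show that it is injective, which rules this case out.

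By \eqref{angles}, the oscillations of $\vartheta\circ F$ and $\psi\circ F$ on $D_N$ both equal $\frac12(\osc\alpha_++\osc\alpha_-)$, taken over $[-N,N]$. Hence
\begin{equation}\label{osc}
\osc_{F(D_N)}\vartheta=\osc_{F(D_N)}\psi\le\pi .
\end{equation}
Since $F$ is onto, $\tau$ lies in a closed semi-circle. That is, there is a unit vector $\omega$ with $\la\gamma_s,\omega\ra\ge0$ everywhere.

Suppose that $\phi(s_j,t_j)\to\phi(s_0,t_0)$. Then $t_j\to t_0$, and $\gamma(s_j,t_0)\to\gamma(s_0,t_0)$ because $|\gamma_t|\le4$. If $s_j\not\to s_0$, we may assume that $s_j\to s_\infty\in(s_0,\infty]$, the other side being symmetric. The nondecreasing function $\la\gamma(\cdot,t_0),\omega\ra$ is then constant on $[s_0,s_\infty)$. On this interval $\tau$ is continuous and orthogonal to $\omega$, so it is constant. The curve therefore moves away from $\gamma(s_0,t_0)$ along a straight line, which contradicts $\gamma(s_j,t_0)\to\gamma(s_0,t_0)$. So $s_j\to s_0$. This proves that $\phi$ is injective and a homeomorphism onto its image.

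Suppose that $v$ omits $1$ or $-1$. Then the inequality in \eqref{osc} is strict, so there is a unit vector $\omega_N$ with $\la\gamma_s,\omega_N\ra>0$ on $F(D_N)$. The cross sections of $F(D_N)$ are intervals. Hence $(s,t)\mapsto(t,\la\gamma,\omega_N\ra)$ is an injective local diffeomorphism on this compact set, and so a diffeomorphism on a neighbourhood of it. Since $F$ is proper and onto, every compact set lies in some $F(D_N)$. This gives the graph property.

Suppose instead that $v$ takes both values. By \eqref{angles} there are points with
\[
\alpha_+(\xi_1)=\alpha_-(\eta_1),\qquad \alpha_+(\xi_2)=\alpha_-(\eta_2)+2\pi .
\]
At the two points $(\xi_1,\eta_2)$ and $(\xi_2,\eta_1)$, the values of $\vartheta$ differ by $\pi$ and the values of $\psi$ are opposite. So the continuous normal field $(v,\nu)$ takes opposite values there. For large $N$, its Minkowski product with any fixed vector must then vanish somewhere on the connected set $F(D_N)$. Every direction is thus tangent to the surface at some point of $\phi(F(D_N))$, and this compact set is not a $C^1$ graph over any plane. \qed

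\subsection{Proof of Theorem \ref{lipschitz}}

The computations leading to \eqref{cons} hold almost everywhere. By hypothesis $c$, $|\gamma_s|$ and $k$ are locally bounded above and away from zero, and $w$ is locally bounded. So $m$ is locally Lipschitz, with $m_s=1/k\ge|\gamma_s|$. As $\phi$ is proper, $(s,t)\mapsto(\sigma,t)=(m,t)$ is a locally bi-Lipschitz homeomorphism of $\RR^2$.

By \eqref{cons} there are locally Lipschitz maps $P$ and $Q$ with $dP=a_+\,d(m+t)$ and $dQ=a_-\,d(m-t)$, and one checks that $d(P-Q)=2\,d\gamma$. In the new coordinates, $\gamma$ therefore becomes
\[
\Gamma(\sigma,t)=\tfrac12\big(P(\xi)-Q(\eta)\big),\qquad |P'|=|Q'|=1\ \text{a.e.}
\]
Moreover $|P'(\xi)-Q'(\eta)|=2c$ is locally bounded away from zero. So the essential ranges $K_+$ and $K_-$ of $P'$ and $Q'$ on $[-N,N]$ are disjoint compact subsets of $S^1$. They need not be connected.

We claim that $K_-$ lies in a single component of $S^1\setminus K_+$. Otherwise we can find points of differentiability $\xi_1,\xi_2,\eta_1,\eta_2\in(-N,N)$ such that $P'(\xi_j)\in K_+$, $Q'(\eta_j)\in K_-$, and the first pair of values separates the second on $S^1$. For small $\delta>0$ consider the paths
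\[
p_\delta(\xi)=\frac{P(\xi+\delta)-P(\xi)}\delta,\qquad q_\delta(\eta)=\frac{Q(\eta+\delta)-Q(\eta)}\delta,
\]
with $\xi$ running from $\xi_1$ to $\xi_2$ and $\eta$ from $\eta_1$ to $\eta_2$. They lie in $\conv K_+$ and $\conv K_-$ respectively. Since
\[
p_\delta(\xi)-q_\delta(\eta)=\tfrac2\delta\big(\Gamma(\sigma+\delta,t)-\Gamma(\sigma,t)\big),
\]
local injectivity and compactness show that they are disjoint for small $\delta$.

Prolong the paths by the segments from $p_\delta(\xi_j)$ to $P'(\xi_j)$ and from $q_\delta(\eta_j)$ to $Q'(\eta_j)$. The prolonged paths still lie in $\conv K_\pm$. They are still disjoint for small $\delta$, because the segments shrink to points and $K_\pm$ has positive distance from $\conv K_\mp$. But two paths in the closed disc which join interlaced pairs of boundary points must meet. This proves the claim.

Thus $K_+$ lies in a closed arc disjoint from $K_-$. As in \cite[Lemma 3.2]{P}, let $\omega_N$ be the midpoint of that arc. Then $\la\Gamma_\sigma,\omega_N\ra=\frac12\la P'-Q',\omega_N\ra$ is bounded below by a positive constant a.e.\ on $D_N$. So $(\sigma,t)\mapsto(t,\la\Gamma,\omega_N\ra)$ is bi-Lipschitz on every rectangle $[\sigma_1,\sigma_2]\times[t_1,t_2]\subset D_N$. Since $N$ is arbitrary and $\phi$ is proper, the theorem follows. \qed

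\section{$C^1$ evolution beyond singular time: proof of Theorem \ref{cauchy}}\label{seccauchy}

In this section $\Gamma$ and $\alpha_\pm$ are those of the initial data. Put
\[
\tau=ie^{i(\alpha_+(\xi)+\alpha_-(\eta))/2}.
\]
Then d'Alembert's formula gives
\begin{equation}\label{iso}
\Gamma_t+\Gamma_\sigma=e^{i\alpha_+(\xi)},\qquad \Gamma_t-\Gamma_\sigma=e^{i\alpha_-(\eta)},\qquad \Gamma_\sigma=\sin(\beta/2)\,\tau .
\end{equation}
Since $|\Gamma_t|\le1$ and $\gamma_0$ is proper, $\Phi$ is proper. By a \emph{fibre} we mean a maximal horizontal segment, possibly a single point, on which $\Gamma$ is constant. Fibres are compact.

\subsection{Necessity and uniqueness}

Assume (i), and apply Section \ref{secprelim} to the evolution $\phi$, oriented so as to agree with $\gamma_0$. By \eqref{Gamma}, $\gamma\circ F(\cdot,0)$ is a parameterisation of the initial curve with speed $\sqrt{1-|\gamma_1|^2}$. So it equals $\gamma_0$ after a translation in $\sigma$. By \eqref{Gamma} and Proposition \ref{transport}, $\phi\circ F=\Phi$.

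The functions $\alpha_\pm$ in \eqref{angles} agree with those of the data up to a common multiple of $2\pi$. Hence $\beta=\pi+2\psi\circ F\in[0,2\pi]$, which is (ii).

The point preimages of $F$ are exactly the fibres, and $F$ is proper and onto. So $M$ is the space of fibres and $\phi$ is the map induced by $\Phi$. Two stationary evolutions therefore differ by a homeomorphism. It is a $C^1$ diffeomorphism because both are $C^1$ immersions.

\subsection{Existence}\label{secexist}

Assume (ii). We prove (i) and (iii).

We first show that $\alpha_+(\xi)$ and $\alpha_-(\eta)$ are constant on each fibre (compare \cite[Theorem 5.1]{JNO}). Take a nontrivial fibre at time $t$, and suppose that $\beta=0$ on it; the case $\beta=2\pi$ is the same. Write
\[
\theta(\sigma)=\alpha_+(\sigma+t)=\alpha_-(\sigma-t)
\]
on the fibre. For nearby $\sigma,\sigma'$ in the fibre, $\theta(\sigma)-\theta(\sigma')$ is a value of $\beta$ at the time $t+\frac12(\sigma-\sigma')\in I$, so it is nonnegative. Exchanging $\sigma$ and $\sigma'$ shows that $\theta$ is locally constant, hence constant.

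Let $M$ be the space of fibres in $\RR\times I$, with quotient map $G$, and define $\phi$ by $\Phi=\phi\circ G$. Both $G$ and $\phi$ are proper. Distinct fibres at the same time are separated by a point where $\Gamma_\sigma\ne0$, and it follows that $M$ is Hausdorff.

Given a fibre, rotate so that $\tau=(1,0)$ on it. Then $\tau^1>0$ on a rectangle around it. By (ii) and \eqref{iso}, $x=\Gamma^1$ is nondecreasing in $\sigma$ on this rectangle, and is constant only on fibres. So $(x,t)$ is a chart for $M$ near the given fibre, and $\Gamma^2=f(x,t)$ for a function $f$. Moreover
\[
d\Gamma^2=p\,d\Gamma^1+q\,dt,\qquad p=\tau^2/\tau^1,\qquad q=\Gamma^2_t-p\,\Gamma^1_t .
\]
The functions $p$ and $q$ are continuous and constant on fibres, so they are continuous functions of $(x,t)$. Join preimages of two nearby points $(x,t)$ and $(x',t')$ by a vertical segment followed by a horizontal one. The image of this path in the $(x,t)$-plane has length $O(|x-x'|+|t-t'|)$. Integrating along it shows that $f$ is $C^1$, with $df=p\,dx+q\,dt$.

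These charts make $M$ a $C^1$ surface, $G$ a $C^1$ map and $\phi$ a $C^1$ immersion. This proves (iii). The tangent plane is spanned by $(0,\tau)$ and $(1,\Gamma_t)$. So $\phi$ is causal, $dG(\dd_t\pm\dd_\sigma)=L_\pm$, and $Z$ is the set of critical values of $G$. By Sard's theorem, $Z$ has measure zero.

Let $\rho$ be the push-forward of $d\sigma\,dt$ by $G$. Over $M\setminus Z$ the map $G$ is a diffeomorphism with $x_\sigma=k$, so $\rho=k^{-1}dx\,dt$ there. As $\rho$ is locally finite, (S1) holds. Let $\mu$ be the restriction of $\rho$ to $Z$. For $\zeta\in C^1_c(M)$,
\[
\int(L_\mp\zeta)(1,a_\pm)\,d\rho=\int\big(1,e^{i\alpha_\pm(\sigma\pm t)}\big)\,(\dd_t\mp\dd_\sigma)(\zeta\circ G)\,d\sigma\,dt=0 .
\]
This is \eqref{cons}, so (i) holds.

\subsection{No retracing inside a $C^1$ surface}

Assume (iii). We prove (ii). Let $\Pi(\sigma,t)$ be the tangent plane of $\iota$ at $G(\sigma,t)$. It is continuous, and it contains $(1,e^{i\alpha_+(\xi)})$ and $(1,e^{i\alpha_-(\eta)})$.

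We claim that these are its only null directions. This is clear if they are distinct. If they coincide, note that $G$ is constant on the fibre through the point, since $\iota$ is locally injective. An endpoint of the fibre is a limit of points where $\Gamma_\sigma\ne0$. So $\Pi$ is a limit of planes spanned by two null vectors which converge to the same limit. Hence $\Pi$ is null, and the claim follows.

Suppose that (ii) fails. Reversing time and reflecting in space if necessary, we may assume that $\beta<0$ at a point $(\xi_*,\eta_*)$ whose time $t_*\in I$ is positive. Then $\eta_*<\xi_*$ and
\[
\alpha_+(\eta_*)>\alpha_-(\eta_*)>\alpha_+(\xi_*)>\alpha_-(\xi_*).
\]
Choose $\theta$ strictly between the middle two numbers and not attained by $\alpha_\pm$ at any dyadic point of $[\eta_*,\xi_*]$. Let $J_n^\pm$ be the first dyadic subinterval of generation $n$ at whose right endpoint $\alpha_\pm<\theta$. At its left endpoint $\alpha_\pm>\theta$. Since $\alpha_-<\alpha_+$, the interval $J^-_n$ is not to the right of $J^+_n$. So a subsequence of the boxes $J^+_n\times J^-_n$ shrinks to a point $(\xi_0,\eta_0)$ with time in $[0,t_*]$ and $\alpha_+(\xi_0)=\alpha_-(\eta_0)=\theta$.

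Rotate so that $\theta=-\pi/2$, and put $r=\cos\alpha_+$ and $l=\cos\alpha_-$. At $(\xi_0,\eta_0)$ the plane $\Pi$ is null with null direction $(1,0,-1)$. So near the corresponding point, $\iota$ parameterises a graph over the $x^0$--$x^1$ plane. Fix a large $n$ in the subsequence, so that $G$ maps a neighbourhood of $J^+_n\times J^-_n$ into this part of the surface.

The function $r$ is positive at the left end of $J^+_n$ and negative at the right end, and likewise $l$ on $J^-_n$. For small $\delta>0$ the same is true of the $C^1$ functions
\[
r_\delta(\xi)=\frac1\delta\int_\xi^{\xi+\delta}r,\qquad l_\delta(\eta)=\frac1\delta\int_\eta^{\eta+\delta}l .
\]
By Sard's theorem they have a common regular value near $0$. Hence there is $(\xi,\eta)\in J^+_n\times J^-_n$ with
\[
r_\delta(\xi)=l_\delta(\eta),\qquad r_\delta'(\xi)<0,\qquad l_\delta'(\eta)<0 .
\]
Since $\Gamma^1_\sigma=\frac12(r-l)$, the points $(\xi,\eta)$ and $(\xi+\delta,\eta+\delta)$ have the same $t$ and the same $\Gamma^1$. They therefore have the same image under $G$, and the same plane $\Pi$. By the claim, $r+l$ takes the same value at both. But these two values differ by $\delta\,(r'_\delta(\xi)+l'_\delta(\eta))<0$. This contradiction completes the proof of Theorem \ref{cauchy}. \qed

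\section{Examples of non-embedded surfaces}\label{secex}

\begin{ex}[Smooth surfaces which are maximal at all timelike points]\label{exwave}
Let $\gamma_0$ be any smooth proper immersed curve, closed or not, and let $\phi(s,t)=(t,\gamma_0(s)+it)$. The vector $\phi_t$ is null, so $\phi$ is a smooth proper causal immersion. At timelike points $g^{ss}=0$ and $\phi_{st}=\phi_{tt}=0$, so the mean curvature vanishes. Thus some condition at the null set is needed in Theorem \ref{main}, even for real-analytic surfaces.
\end{ex}

\begin{ex}[A non-stationary $C^1$ evolution of self-intersecting timelike data]\label{exsource}
Let $\theta\colon\RR\to[0,\frac{3\pi}2]$ be smooth and vanish only at $1$, to infinite order. Suppose that $\theta\le\frac\pi4$ on $(-\infty,1]$, that $\theta=\frac\pi4$ near $-\infty$, and that $\theta=\frac{3\pi}2$ near $+\infty$. Let $\theta_*$ equal $\theta$ on $(-\infty,1]$ and $0$ elsewhere. Let $P$ and $P_*$ be the primitives of $e^{i\theta}$ and $e^{i\theta_*}$ which vanish at $1$, and put
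\[
\Gamma(\sigma,t)=\tfrac12\big(P(t+\sigma)+\overline{P_*(t-\sigma)}\big).
\]
This is an evolution by isothermal gauge of proper timelike data, and
\[
\beta=\theta(t+\sigma)+\theta_*(t-\sigma)\in[0,\tfrac{7\pi}4].
\]
By Subsection \ref{secexist} it defines a $C^1$ causal surface.

Keep only the part $\sigma\ge\min(0,1-t)$. On its boundary $\Gamma$ is real and $\tau=i$. So the union of this part with its mirror image in the plane $x^2=0$ is a proper $C^1$ causal immersion of $\RR^2$, satisfying (S1). It is smooth, timelike and maximal away from the null half-line $\{(t,t-1,0)\colon t\ge1\}$. Indeed, for $t<1$ it is given by the formula above with $P$ in place of $P_*$.

The curve $\Gamma(\sigma,0)$, $\sigma\ge0$, leaves the real axis upwards and ends in a ray of direction $e^{9\pi i/8}$. It therefore crosses the real axis again, and there it meets its mirror image. So smooth, timelike, self-intersecting data can have a global $C^1$ causal evolution if (S2) is waived on a single half-line.
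\end{ex}

\begin{ex}[A null set of positive measure]\label{exfat}
Let $z$ be the $C^1$ curve, parameterised by arclength, which consists of the segment $[-1,1]$, the involute $\theta\mapsto e^{i\theta}(1-i\theta)$, $\theta\ge0$, and the mirror image of this involute in the imaginary axis. The curve is proper. It crosses itself, because the involute meets the imaginary axis.

The surface $(t,e^{it}z(s))$ has normal velocity $\la z,z'\ra$. So it is null over the two involutes, and over the segment it is the timelike helicoid $(t,se^{it})$, $|s|<1$. The helicoid is maximal, with $w=0$ and $k=\sqrt{1-s^2}$. Its energy is locally finite, and its flux $k\phi_s$ vanishes at $s=\pm1$. Hence (S2) holds with $\mu=0$. The only hypothesis of Theorem \ref{main} which fails is that $Z$ have measure zero.
\end{ex}

\begin{ex}[A self-intersecting bi-Lipschitz solution]\label{exlip}
We need a $2\pi$-periodic measurable function $\chi\colon\RR\to\{\pm1\}$ with positive mean, and a constant $\kappa\in(0,1)$, with the following property: in every interval of length $\delta\le1$, each value of $\chi$ is taken on a set of measure at least $\kappa\delta^2$. This is a quantitative form of a classical construction (see Rudin \cite{R}).

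Start with $\chi=1$. At stage $j\ge1$, cut $\RR$ into intervals of length $2\pi10^{-j}$. In each, reset $\chi$ to $+1$ and to $-1$ on the first two subintervals of length $100^{-j}$. The total measure reset in one period is at most $\frac29$, so $\chi$ converges a.e.\ and the limit has positive mean. Within a subinterval from stage $j$, the later stages affect a set of measure at most
\[
\sum_{n>j}2\cdot100^{-n}\Big(\frac{100^{-j}10^n}{2\pi}+2\Big)<\frac12\,100^{-j}.
\]
Every interval of length $\delta\le1$ contains an interval of some stage $j$ with $2\pi10^{-j}\ge\delta/20$. The required property follows.

Let $P'(\xi)=\chi(\xi)$, $Q'(\eta)=e^{i\eta}$ and $\Gamma=\frac12(P(\xi)-Q(\eta))$. This map is proper at each time, because $\chi$ has nonzero mean. Define $p_\delta$ and $q_\delta$ as in the proof of Theorem \ref{lipschitz}. Let $\delta\le\kappa$, and let $\lambda\ge\kappa\delta$ be the smaller of the two proportions in which $\chi$ takes its values on $[\xi,\xi+\delta]$. Then $|p_\delta|=1-2\lambda$ and $|q_\delta|\ge1-\delta^2$, so $|p_\delta-q_\delta|\ge\lambda$. Consequently
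\[
\frac1\delta\int_0^\delta|P'(\xi+y)-Q'(\eta+y)|\,dy\le|p_\delta-q_\delta|+4\lambda+\delta\le(5+\kappa^{-1})\,|p_\delta-q_\delta| .
\]
So short arcs of the cross sections have length comparable to their chords.

The arclength
\[
s(\xi,t)=\frac12\int_0^\xi|\chi(y)-e^{i(y-2t)}|\,dy
\]
is locally Lipschitz in both variables, and $s_\xi>0$ a.e. In the coordinates $(s,t)$ the surface is therefore a proper, locally bi-Lipschitz map $\phi(s,t)=(t,\gamma(s,t))$. Changing variables shows that $|\det g|^{-1/2}ds\,dt=d\xi\,dt$ and, as in Subsection \ref{secexist}, that (S2) holds with $\mu=0$.

However, $\phi$ is not injective. We have $|p_\delta(0)|<|q_\delta(0)|$ for small $\delta$, and the reverse inequality for $\delta=2\pi$. So the two moduli agree for some $\delta>0$. Since $q_\delta(\eta)=e^{i\eta}q_\delta(0)$, there is then an $\eta$ with $p_\delta(0)=q_\delta(\eta)$. Thus $C^1$ cannot be replaced by bi-Lipschitz in Theorem \ref{main}, and the bound on $\det g$ in Theorem \ref{lipschitz} cannot be replaced by (S1).
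\end{ex}

\end{document}
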